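\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[Global existence for Poiseuille flow of the Ericksen-Leslie model]{A short proof of global existence for Poiseuille flow of the full Ericksen-Leslie model on a bounded interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Hu and Zhang on global H\"older continuous solutions of initial-boundary value problems for the Poiseuille flow of nematic liquid crystals. We add a small cubic damping and pass to the limit in the physical variables. The key fact is that the integral of the square root of the energy defect cannot increase in time. All boundary conditions are treated at once, and the H\"older assumption on the initial stress is removed.
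\end{abstract}

\maketitle

\section{Introduction}

In the theory of Ericksen \cite{Eric61} and Leslie \cite{Les79}, a nematic liquid crystal is described by a velocity $\mathbf u$ and a unit director $\mathbf n$. When the inertia of the director is kept, a parabolic system for $\mathbf u$ is coupled to a quasilinear wave system for $\mathbf n$. A Poiseuille flow has $\mathbf u=(0,0,u(x,t))$ and $\mathbf n=(\sin\theta,0,\cos\theta)(x,t)$. With the material constants of \cite{CHL20,CHZ}, its equations are
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
u_t=(u_x+\theta_t)_x,\\
\theta_{tt}+2\theta_t=c(\theta)(c(\theta)\theta_x)_x-u_x,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{c}
c\in C^2(\mathbb R),\qquad 0<C_L\le c\le C_U,\qquad |c'|\le C_1 .
\end{equation}
We write $J=u_x+\theta_t$ for the shear stress.

Chen-Huang-Liu \cite{CHL20} showed that smooth solutions of \eqref{sys} can develop cusps, and constructed global weak solutions on the line. Chen-Liu-Sofiani \cite{CLS} extended the construction to general material constants. The problem on an interval was solved by Chen-Hu-Zhang \cite{CHZ}. The purpose of this paper is to give a simpler proof of their theorem.

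\subsection{Main result}
Let $\Omega=(0,\pi)\times(0,T)$. The velocity satisfies either the nonslip or the stress-free condition:
\begin{equation}\label{BCu}
u(0,t)=u(\pi,t)=0\qquad\text{or}\qquad J(0,t)=J(\pi,t)=0 .
\end{equation}
The director satisfies
\begin{equation}\label{BCth}
-\iota_1\theta(0,t)+\iota_2\theta_x(0,t)=\iota_3\theta(\pi,t)+\iota_4\theta_x(\pi,t)=0,
\end{equation}
with constants $\iota_i\ge0$, $\iota_1^2+\iota_2^2>0$ and $\iota_3^2+\iota_4^2>0$. Thus each end $j\in\{0,\pi\}$ is either a \emph{Dirichlet end}, where $\theta=0$, or a \emph{Robin end}, where $\theta_x=\kappa_j\theta$ with $\kappa_0=\iota_1/\iota_2\ge0$ or $\kappa_\pi=-\iota_3/\iota_4\le0$. Put $B_j=0$ at a Dirichlet end and $B_j(\theta)=|\kappa_j|\int_0^\theta c^2(s)s\dd s\ge0$ at a Robin end.

\begin{theorem}\label{thm}
Assume \eqref{c}, and prescribe the data
\begin{equation}\label{IC}
u(\cdot,0)=u_0\in H^1(0,\pi),\quad \theta(\cdot,0)=\theta_0\in H^1(0,\pi),\quad \theta_t(\cdot,0)=\theta_1\in L^2(0,\pi),
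\end{equation}
with $\theta_0=0$ at Dirichlet ends, and $u_0(0)=u_0(\pi)=0$ in the nonslip case. Then, for every $T\in(0,\infty)$, problem \eqref{sys}--\eqref{IC} has a weak solution in the sense of Definition \ref{def}. Its energy
\[
\cE(t)=\frac12\int_0^\pi\big(\theta_t^2+c^2(\theta)\theta_x^2+u^2\big)(x,t)\dd x+B_0(\theta(0,t))+B_\pi(\theta(\pi,t))
\]
is defined for every $t\in[0,T]$, and
\begin{equation}\label{EI}
\cE(t)\le\cE(0)-\int_0^t\!\!\int_0^\pi\big(J^2+\theta_t^2\big)\dd x\dd s .
\end{equation}
\end{theorem}

The notion of solution is that of \cite{CHZ}.

\begin{definition}\label{def}
A pair $(u,\theta)$ is a weak solution if the following hold.

(i) $\theta\in C^{1/2}(\overline\Omega)\cap L^2(0,T;H^1)$, $u\in L^\infty(0,T;H^1)\cap L^\infty(\Omega)$, $u_t\in L^2(0,T;H^{-1})$, and
\begin{gather}
\iint_\Omega(u\varphi_t-J\varphi_x)\dd x\dd t+\int_0^T\big[J\varphi\big]_{x=0}^{x=\pi}\dd t=0,\label{wu}\\
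\iint_\Omega\big(\theta_t\varphi_t-(c\varphi)_xc\theta_x-2\theta_t\varphi-u_x\varphi\big)\dd x\dd t+\int_0^T\big[c^2\theta_x\varphi\big]_{x=0}^{x=\pi}\dd t=0\label{wth}
\end{gather}
for all $\varphi\in C^\infty(\overline\Omega)$ vanishing at $t=0,T$. Here $c=c(\theta)$.

(ii) The data $u_0,\theta_0$ are attained pointwise, and $\theta_1$ is attained in $L^p$ for $1\le p<2$.

(iii) The traces of $J$ and $\theta_x$ at $x=0,\pi$ belong to $L^2(0,T)$, and \eqref{BCu}, \eqref{BCth} hold in $L^2(0,T)$.
\end{definition}

\begin{remark}
Theorem \ref{thm} is \cite[Theorem 1.1]{CHZ} without the hypothesis $u_0'+\theta_1\in C^\alpha$. H\"older continuity of $J$, an intermediate step in \cite{CHZ}, is neither used nor proved here. Our proof also gives $J\in L^2(0,T;H^1)$, $u_t\in L^2(\Omega)$, and (ii) with $p=2$.
\end{remark}

The difficulty lies in the term $cc'\theta_x^2$ of \eqref{wth}, which is not weakly continuous. It is already present in the variational wave equation $\theta_{tt}=c(c\theta_x)_x$, for which two methods are available. Bressan-Zheng \cite{BZ} resolve the singularities in energy-dependent characteristic coordinates. This is the method of \cite{CHL20,CLS,CHZ}, where one solves a semilinear system in the new coordinates for each H\"older continuous $J$, inverts a degenerate change of variables, and then finds $J$ by heat kernel estimates and Schauder's theorem. Zhang-Zheng \cite{ZZ03,ZZ05} use weak convergence and Young measures; see also \cite{GV}. Their argument rests on one-sided bounds for $\theta_t\pm c\theta_x$ and assumes $c'\ge0$, which excludes the periodic wave speeds of liquid crystals.

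We use weak convergence, but no one-sided bound. Let $R^n,S^n=\theta^n_t\pm c(\theta^n)\theta^n_x$ come from approximate solutions, and let $R,S$ be their weak limits. Write the densities of the limits of $(R^n)^2$ and $(S^n)^2$ as $R^2+c\rho^2$ and $S^2+c\sigma^2$, with $\rho,\sigma\ge0$. We show that, whatever the sign of $c'$,
\begin{equation}\label{idea}
\frac{\rm d}{{\rm d}t}\int_0^\pi(\rho+\sigma)\dd x\le0 .
\end{equation}
There is no defect initially, so there is none later. The reason for \eqref{idea} is algebraic: $1,R^n,(R^n)^2$ obey three balance laws with the same velocity, the defect is a $2\times2$ determinant of their limits, and the sources cancel in the derivative of this determinant. The parabolic equation needs only energy estimates.

Several ideas come from earlier work. The use of $J$, and of the wave equation to control the source $\theta_{tt}$ in its equation, is due to \cite{CHL20}. The energy and momentum laws and the wave interaction estimate follow \cite{BZ}. Higher integrability with the weight $c'$, and the decoupling of the two wave families in the limit, go back to \cite{ZZ03,ZZ05}. The smooth counterpart of \eqref{idea} is the system of Grunert-Reigstad \cite{GR}, who regularize the variational wave equation by adding unknowns with $\rho_t-(c\rho)_x=\sigma_t+(c\sigma)_x=0$ and energy densities $R^2+c\rho^2$, $S^2+c\sigma^2$. Our proof of \eqref{idea} adapts the commutator argument of DiPerna-Lions \cite{DL}, with a one-homogeneous renormalization as in \cite{ABD}. No result of these papers is assumed below.

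\subsection{Structure of this paper}
Section \ref{S2} constructs the approximate solutions and estimates them. Section \ref{S3} proves \eqref{idea}, and Section \ref{S4} deduces Theorem \ref{thm}. We write $\|\cdot\|$ for the norm of $L^2(0,\pi)$ and $\|\cdot\|_p$ for that of $L^p(\Omega)$. Constants $C$ may depend on $T$, $c$, the $\iota_i$ and the data, but never on $n$.

\section{Existence for the damped system}\label{S2}

\subsection{The damped system}
In the nonslip case let
\[
X_n={\rm span}\{\sin kx:1\le k\le n\},\qquad Y_n={\rm span}\{\cos kx:0\le k\le n\}.
\]
In the stress-free case exchange the two spaces. Let $P_n$ be the $L^2$ projection onto $Y_n$. We seek $u(\cdot,t)\in X_n$, and $\theta$ satisfying \eqref{BCth}, such that
\begin{equation}\label{app}
\left\{
\begin{array}{ll}
u_t=J_x,& J=u_x+P_n\theta_t,\\[2pt]
\theta_{tt}-c(c\theta_x)_x=-F,\quad& F=\theta_t+J+d,\quad d=\theta_t^3/n .
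\end{array}\right.
\end{equation}
In this section we omit the index $n$ on the solution. Note that $J(\cdot,t)\in Y_n$, so \eqref{BCu} holds and $uJ=JJ_x=0$ at both ends.

We take data $(u_0^n,\theta_0^n,\theta_1^n)\to(u_0,\theta_0,\theta_1)$ in $H^1\times H^1\times L^2$, where $u^n_0\in X_n$ is a Fourier sum of $u_0$, $\theta_1^n\in C_c^\infty(0,\pi)$, and $\theta_0^n$ is smooth and satisfies \eqref{BCth}. This is possible because the slope of a smooth function at an end can be changed at will by a perturbation which is small in $H^1$ and keeps the end values.

Set
\[
R=\theta_t+c\theta_x,\qquad S=\theta_t-c\theta_x,\qquad a=a(\theta)=\frac{c'(\theta)}{4c(\theta)} .
\]
The wave equation and \eqref{BCth} become
\begin{equation}\label{RS}
\left\{
\begin{array}{l}
R_t-cR_x=f_1:=a(R^2-S^2)-F,\\[2pt]
S_t+cS_x=f_2:=a(S^2-R^2)-F,
\end{array}\right.
\qquad R=\pm S+\ell_j\quad\text{at }x=j .
\end{equation}
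At a Dirichlet end the sign is $-$ and $\ell_j=0$. At a Robin end it is $+$ and $\ell_j=2\kappa_jc(\theta)\theta$. The reflection $x\mapsto\pi-x$ preserves the form of the problem and exchanges $R$ and $S$. So each statement about $R$ has a \emph{mirror} statement about $S$. We mark mirror quantities by a tilde.

\subsection{Local existence}\label{S2.2}
We use the classical iteration along characteristics, as in \cite{LY}. First regard $c\in[C_L,C_U]$, $f$ and $\ell$ in \eqref{RS} as given Lipschitz functions for $0\le t\le\tau$, where $\tau\le\pi/C_U$ and $\tau\Lip c\le1$. Take Lipschitz data satisfying the boundary relations. A characteristic is reflected at most once, and integration along characteristics gives the unique Lipschitz solution $Z=(R,S)$. The characteristic flows and their inverses have Lipschitz constants at most $\exp(1)$ in $x$, and the ends are met with speed at least $C_L$. Hence, with $K_0=K_0(C_L,C_U)$,
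\begin{align}
\sup|Z|&\le K_0\big(\sup|Z(\cdot,0)|+\sup|\ell|+\tau\sup|f|\big),\label{lin0}\\
\Lip Z&\le K_0\big(\Lip Z(\cdot,0)+\Lip\ell+\sup|f|+\tau\Lip f\big).\label{lin1}
\end{align}

Now consider the set of pairs $\bar Z=(\bar R,\bar S)$ with the prescribed initial values and $\Lip\bar Z\le\Lambda$, where $\tau\Lambda\le1$. It is complete in the sup norm. Given $\bar Z$, put $\theta=\theta_0^n+\frac12\int_0^t(\bar R+\bar S)\dd s$ and solve the linear ODE $u_t=(u_x+P_n\theta_t)_x$ in $X_n$. Compute $c,f,\ell$ from $(\bar Z,\theta,u)$, and let $Z$ solve the linear problem. Then
\begin{equation}\label{K}
\Lip c+\Lip\ell+\sup|f|\le K,\qquad \Lip f\le K(1+\Lambda),
\end{equation}
where $K$ depends only on $n$ and on bounds for $\|u\|$ and $\|(\theta,Z)\|_{W^{1,\infty}}$ at $t=0$. By \eqref{lin1}, the map $\bar Z\mapsto Z$ preserves our set if $\Lambda$ is large and then $\tau$ is small. If two inputs are at distance $h$, the difference of the outputs solves a linear problem with zero data, boundary terms $O(\tau h)$ and sources $O(h)$. These sources include the difference of the speeds times $Z_x$. By \eqref{lin0}, which needs only bounded sources, the map is a contraction for small $\tau$.

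At the fixed point $\theta_t=(R+S)/2$, and by \eqref{RS} the function $r=c\theta_x-(R-S)/2$ satisfies $r_t=4a\theta_tr$ with $r(\cdot,0)=0$. So $r=0$, and we have a local solution of \eqref{app} with $\theta\in W^{2,\infty}$.

\subsection{Global existence}
The density $E=\frac12(\theta_t^2+c^2\theta_x^2)=\frac14(R^2+S^2)$ satisfies
\begin{equation}\label{laws}
E_t-(c^2\theta_x\theta_t)_x=-F\theta_t,\qquad (\theta_t\theta_x)_t-E_x=-F\theta_x .
\end{equation}
We have $[c^2\theta_x\theta_t]_0^\pi=-\frac{\rm d}{{\rm d}t}(B_0+B_\pi)$ and $\int uu_t\dd x=-\int u_xJ\dd x=\int(\theta_tJ-J^2)\dd x$. Therefore
\begin{equation}\label{En}
\cE(t)+\int_0^t\!\!\int_0^\pi\Big(J^2+\theta_t^2+\frac{\theta_t^4}n\Big)\dd x\dd s=\cE(0)\le C .
\end{equation}
In particular $\|F\theta_t\|_1\le C$, $\|\theta(t)\|_{H^1}\le C$ and $\|\theta(t)-\theta(s)\|\le C|t-s|$. The inequality
\begin{equation}\label{GN}
\sup|g|^2\le C\|g\|\,\|g\|_{H^1}
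\end{equation}
then bounds $\theta$ in $C^{1/2}$ with respect to $(x,t)$. These bounds hold on any interval of existence contained in $[0,T]$, with constants independent of the interval.

Let $\Phi(x,t)=B_0(\theta(0,t))+\int_0^xE\dd y$. This is a $C^1$ function with $0\le\Phi\le C$, and \eqref{laws} gives
\begin{equation}\label{Phi}
\Phi_t-c\Phi_x=-\frac c2S^2-\int_0^xF\theta_t\dd y .
\end{equation}
Hence $\int S^2\dd t\le C$ along every characteristic $\dot x=-c$.

\begin{lem}
For all large $n$, the solution of \eqref{app} exists on $[0,T]$.
\end{lem}
\begin{proof}
Let $M$ be the maximum of $|R|$ and $|S|$ over a compact interval of existence. Since $J(\cdot,t)\in Y_n$, \eqref{En} gives $|J|\le C_n$. Also $2\theta_t\sgn R\ge|R|-|S|$, so that
\[
8n\,d\sgn R\ge(|R|-|S|)^3\ge\tfrac14|R|^3-|S|^3 .
\]
Along $\dot x=-c$ we obtain
\[
\frac{\rm d}{{\rm d}t}|R|\le C_n+C(R^2+S^2)-\frac{|R|^3}{32n}+\frac{|S|^3}{8n}\le C_n'+\Big(C+\frac Mn\Big)S^2 .
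\]
So $|R|$ grows by at most $C_n+CM/n$ along such a curve, and the mirror statement holds for $|S|$. Follow the characteristics from any point back to $t=0$. There are at most $1+TC_U/\pi$ reflections, and each contributes $|\ell_j|\le C$. Thus $M\le C_n+CM/n$, which gives $M\le 2C_n$ for large $n$.

Now $\theta_t$ and $\theta_x$ are bounded, so \eqref{K} holds for the solution itself on any time interval, with $\Lambda=\Lip Z$ and a fixed $K=K_n$. On intervals of a fixed small length, the term $K_0\tau K_n\Lip Z$ in \eqref{lin1} is absorbed by the left side. Hence $\Lip Z$ stays bounded, and Subsection \ref{S2.2} continues the solution up to time $T$.
\end{proof}

\subsection{Uniform estimates}
Put $\Psi=aS^2+F$, so that $R_t-cR_x=aR^2-\Psi$. Since $(\sqrt c)_x-(1/\sqrt c)_t=2aR/\sqrt c$, for any $\beta=\beta(R)$ of class $C^1$ and any Lipschitz weight $w(x,t)$ we have
\begin{equation}\label{ren}
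\big(w\sqrt c\,\beta\big)_x-\Big(\frac{w\beta}{\sqrt c}\Big)_t=\frac1{\sqrt c}\Big\{wa\,(2R\beta-R^2\beta')+w\beta'\Psi-(w_t-cw_x)\beta\Big\}.
\end{equation}
By \eqref{En}, the added damping is small:
\begin{equation}\label{dsmall}
\int_0^T\Big(\int_0^\pi|d|\dd x\Big)^2\dd t\le\frac1{n^2}\int_0^T\|\theta_t\|^2\|\theta_t^2\|^2\dd t\le\frac Cn .
\end{equation}

\begin{lem}\label{L2}
The following bound and its mirror hold:
\[
\sup_{0\le x\le\pi}\int_0^T(R^2+S^2)\dd t+\|RS\|_2+\|\Psi\|_1+\|R\Psi\|_1+\iint_\Omega a^2|R|^{5/2}\dd x\dd t\le C .
\]
\end{lem}
\begin{proof}
The bound on $\|\Psi\|_1$ follows from \eqref{En} and \eqref{dsmall}. Let $Q=\|RS\|_2$. As $2\theta_tR=R^2+RS$,
\begin{equation}\label{dR}
2Rd\ge-\frac1n\theta_t^2|RS|,\qquad \Big\|\frac1n\theta_t^2RS\Big\|_1\le\frac{CQ}{\sqrt n}.
\end{equation}
The same lower bound holds for $2Sd$, and $Rd+Sd=2\theta_t^4/n$ is bounded in $L^1$. Hence $\|Rd\|_1$ and $\|Sd\|_1$, and with them $\|F\theta_x\|_1$ and $\|R\Psi\|_1$, are at most $C(1+Q)$.

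The function $x\mapsto\int_0^TE\dd t$ has bounded mean. By the second law in \eqref{laws}, its derivative has $L^1$ norm at most $C+\|F\theta_x\|_1$. Therefore
\begin{equation}\label{tr}
\sup_x\int_0^T(R^2+S^2)\dd t\le C(1+Q).
\end{equation}
Take $\beta=R^2$ and $w=\Phi$ in \eqref{ren}. By \eqref{Phi}, the braces equal
\[
\frac c2R^2S^2+2\Phi R\Psi+R^2\int_0^xF\theta_t\dd y .
\]
The last term has $L^1$ norm at most $\|F\theta_t\|_1\sup_t\|R\|^2\le C$. Integrate over $\Omega$, and bound the boundary terms by \eqref{En} and \eqref{tr}. This gives $Q^2\le C(1+Q)$, so $Q\le C$.

Finally take $\beta=R|R|^{1/2}$ and $w=a(\theta)$. The braces equal
\[
\tfrac12a^2|R|^{5/2}+\tfrac32a|R|^{1/2}\Psi-a'(\theta)RS|R|^{1/2}.
\]
The last two terms are now known to be bounded in $L^1$, and the boundary terms are bounded as before. Integration over $\Omega$ finishes the proof.
\end{proof}

\begin{lem}\label{L3}
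$J$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and $\theta_{tt}$ is bounded in $L^2(0,T;(H^1)^*)$.
\end{lem}
\begin{proof}
For $\zeta\in H^1(0,\pi)$,
\[
\Big|\int_0^\pi\theta_{tt}\zeta\dd x\Big|=\Big|\big[c^2\theta_x\zeta\big]_0^\pi-\int_0^\pi\big(c^2\theta_x\zeta'+cc'\theta_x^2\zeta+F\zeta\big)\dd x\Big|\le m(t)\|\zeta\|_{H^1},
\]
where $m=C\big(1+|\theta_x(0,t)|+|\theta_x(\pi,t)|+\int_0^\pi|F|\dd x\big)$. By \eqref{En}, \eqref{dsmall} and Lemma \ref{L2}, $m$ is bounded in $L^2(0,T)$. Multiplying $J_t=J_{xx}+P_n\theta_{tt}$ by $J$, we get
\[
\frac{\rm d}{{\rm d}t}\|J\|^2+2\|J_x\|^2\le2m\|J\|_{H^1}\le m^2+\|J\|^2+\|J_x\|^2 .
\]
It remains to integrate, since $J(\cdot,0)=(u_0^n)'+P_n\theta_1^n$ is bounded in $L^2$ and $\|J\|_2\le C$.
\end{proof}

\section{The energy defect}\label{S3}

\subsection{Weak limits}\label{S3.1}
We restore the index $n$ and pass to subsequences without comment. By Lemma \ref{L3}, $u^n_x=J^n-P_n\theta^n_t$ is bounded in $L^\infty(0,T;L^2)$, and $u^n_t=J^n_x$ is bounded in $L^2(\Omega)$. So $u^n$ is equicontinuous by \eqref{GN}. Lemma \ref{L3} also shows that each Fourier coefficient of $\theta_t^n$ and of $J^n$, in the basis defining the spaces $Y_n$, is bounded in $H^1(0,T)$. Moreover $\|J^n-P_NJ^n\|_2\le\|J_x^n\|_2/N$. By the Arzel\`a-Ascoli theorem,
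\begin{equation}\label{conv}
\begin{aligned}
&(u^n,\theta^n)\to(u,\theta)\ \text{ uniformly on }\overline\Omega,\\
&J^n\to J=u_x+\theta_t\ \text{ in }L^2(\Omega),\text{ and weakly in }L^2(0,T;H^1),\\
&(R^n,S^n)(t)\wto(R,S)(t)\ \text{ in }L^2(0,\pi)\text{ for every }t\in[0,T].
\end{aligned}
\end{equation}
Here $R,S=\theta_t\pm c\theta_x$ are weakly continuous in $t$ with values in $L^2$. Also $c^n\to c$ and $a^n\to a$ uniformly, and $F^n\wto F=\theta_t+J$ in $L^1(\Omega)$ by \eqref{dsmall}.

Let the measures $\mu,\tilde\mu$ on $\overline\Omega$ be the weak-$*$ limits of $(R^n)^2,(S^n)^2$. Let $e,\tilde e$ be the densities of their absolutely continuous parts. By convexity $e\ge R^2$ and $\tilde e\ge S^2$, so we can write
\[
e=R^2+c\rho^2,\qquad \tilde e=S^2+c\sigma^2,\qquad \rho,\sigma\ge0 .
\]

\begin{lem}\label{L4}
The following limits and their mirrors hold weakly in $L^1(\Omega)$:
\[
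R^nS^n\wto RS,\qquad a^n(S^n)^2\wto a\tilde e,\qquad a^nR^n(S^n)^2\wto aR\tilde e .
\]
\end{lem}
\begin{proof}
By Lemma \ref{L2}, $R^nS^n$ is bounded in $L^2$ and $a^nS^n$ is bounded in $L^{5/2}$. So all three sequences are bounded in $L^{10/9}$, and we only have to identify their weak limits. The second limit is the measure $a\tilde\mu$. Being a function, it equals $a\tilde e$. Call the third limit $\Xi$.

Let $\gamma\in C^1(\mathbb R)$ have bounded derivative, and let $\gamma(S^n)\wto\bar\gamma$ in $L^2$. By the mirror of \eqref{ren} with $w=1$, the function $(\gamma(S^n)/\sqrt{c^n})_t+(\sqrt{c^n}\gamma(S^n))_x$ is bounded in $L^1$. Multiply it by $(\theta^n-\theta)\varphi$, where $\varphi\in C_c^\infty(\Omega)$, and integrate by parts. Since $\theta^n-\theta\to0$ uniformly,
\[
\iint_\Omega\frac{\varphi\,\gamma(S^n)}{\sqrt{c^n}}\big[(\theta^n-\theta)_t+c^n(\theta^n-\theta)_x\big]\dd x\dd t\to0 .
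\]
The bracket is $R^n-R-(c^n-c)\theta_x$. As $(R^n-R)\gamma(S^n)$ is bounded in $L^1$ and $c^n\to c$ uniformly, it follows that $R^n\gamma(S^n)\to R\bar\gamma$ against all test functions in $C_c(\Omega)$. The choice $\gamma(S)=S$ gives the first limit.

Next take $\gamma_N(S)=NS^2/(N+S^2)$, for which $0\le S^2-\gamma_N(S)\le N^{-1/8}|S|^{9/4}$. Then
\[
\big\|(1+|R^n|)\,a^n\big((S^n)^2-\gamma_N(S^n)\big)\big\|_1\le N^{-1/8}\big\||S^n|+|R^nS^n|\big\|_2\,\big\|a^n|S^n|^{5/4}\big\|_2\le CN^{-1/8}.
\]
Letting $n\to\infty$, we find $\|a\tilde e-a\bar\gamma_N\|_1+\|\Xi-aR\bar\gamma_N\|_1\le CN^{-1/8}$. Both differences tend to zero a.e.\ along a sequence $N\to\infty$. Hence $\Xi=aR\tilde e$.
\end{proof}

\subsection{Three balance laws}
Put $b^n=1/c^n$, $b=1/c$, and
\[
U^n=\sqrt{c^n}\,\big(1,R^n,(R^n)^2\big),\qquad U=\sqrt c\,(1,R,\mu),\qquad \bar U=\sqrt c\,(1,R,e).
\]
Thus $U$ is the weak-$*$ limit of $U^n$, and $\bar U$ is the density of its absolutely continuous part. By \eqref{ren} with $w=1$ and $\beta=1,R,R^2$,
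\begin{equation}\label{U0}
U^n_x-(b^nU^n)_t=\frac1{\sqrt{c^n}}\big(2a^nR^n,\ a^n(R^n)^2+\Psi^n,\ 2R^n\Psi^n\big).
\end{equation}
The right side is bounded in $L^1(\Omega)$, and
\[
2R^n\Psi^n=2a^nR^n(S^n)^2+R^nS^n+2R^nJ^n+(R^n)^2+2R^nd^n .
\]
We bound the last two terms from below, using $(R^n)^2\ge2RR^n-R^2$ and \eqref{dR}. Then \eqref{conv} and Lemma \ref{L4} give
\begin{equation}\label{U1}
U^n_x-(b^nU^n)_t=G^n+(0,0,g^n),\qquad g^n\ge0,\qquad G^n\wto G\ \text{ in }L^1(\Omega),
\end{equation}
where
\[
G=\frac1{\sqrt c}\big(2aR,\ ae+\Psi,\ 2R\Psi\big),\qquad\Psi=a\tilde e+F .
\]
For $V\in\mathbb R^3$ let $\Delta(V)=V_1V_3-V_2^2$. Then $b\sqrt{\Delta(\bar U)}=\rho$, and we have the cancellation
\begin{equation}\label{cancel}
\nabla\Delta(\bar U)\cdot G=2aRe-2R(ae+\Psi)+2R\Psi=0 .
\end{equation}
Formally, \eqref{U1} and \eqref{cancel} yield $\rho_t-(c\rho)_x\le0$. To justify the chain rule we mollify in time only, which keeps the boundary conditions available.

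\subsection{Monotonicity of the defect}

\begin{lem}\label{L5}
For every nonnegative $\eta\in C_c^\infty(0,T)$, we have $\iint_\Omega(\rho+\sigma)\eta'(t)\dd x\dd t\ge0$.
\end{lem}
\begin{proof}
Fix an open interval $I\Subset(0,T)$ containing the support of $\eta$, and let $\Omega'=(0,\pi)\times I$. Constants may now depend on $\eta$. Let $k$ be the square of a function in $C_c^\infty(-1,1)$, with $\int k=1$. Then $k+|k'|\le C\sqrt k$. For small $\ve>0$, let $g_\ve$ denote the convolution of $g$ in $t$ with $k_\ve=\ve^{-1}k(\cdot/\ve)$.

The vectors $\bar U$, $U^n$ and $W^n:=U^n_\ve$ take values in the closed convex set
\[
\{V:\ \sqrt{C_L}\le V_1\le\sqrt{C_U},\ V_2^2\le V_1V_3\}.
\]
For $0<\delta<1$ define
\[
H(V)=\big(\Delta(V)+\delta(V_1^2+V_2^2)\big)^{1/2}.
\]
This function is homogeneous of degree one, and $2H\nabla H=(V_3+2\delta V_1,\,-2(1-\delta)V_2,\,V_1)$. On the above set, $\delta V_1(V_1+V_3)\le H^2\le C(1+V_3)$. Hence
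\begin{equation}\label{dH}
|\partial_1H|\le C_\delta(1+V_3)^{1/2},\qquad|\partial_2H|\le C_\delta,\qquad0<\partial_3H\le C_\delta(1+V_3)^{-1/2}.
\end{equation}

\emph{Step 1: the chain rule and the boundary terms.}
Let $\Gamma^n=\big((b^nU^n)_\ve-b^nW^n\big)_t$. Mollify \eqref{U1} and multiply by $\nabla H(W^n)$. Since $\nabla H(V)\cdot V=H(V)$ and $\partial_3H>0$,
\begin{equation}\label{chain}
H(W^n)_x-\big(b^nH(W^n)\big)_t\ge\nabla H(W^n)\cdot(G^n_\ve+\Gamma^n)=:D^n\quad\text{in }\Omega'.
\end{equation}
The mirror inequality is $-H(\widetilde W^n)_x-(b^nH(\widetilde W^n))_t\ge\widetilde D^n$.

The two fluxes nearly cancel at the ends. Indeed,
\[
\Delta(W^n)=W_1^n\,\min_{\lambda\in\mathbb R}\big(\sqrt{c^n}\,(R^n-\lambda)^2\big)_\ve .
\]
So at each point $\Delta(W^n)^{1/2}$ is a seminorm of $R^n(x,\cdot)$ which vanishes on constants, and $\Delta(\widetilde W^n)^{1/2}$ is the same seminorm of $S^n(x,\cdot)$. At $x=j$ we have $R^n=\pm S^n+\ell_j^n$, with $\ell^n_j$ bounded in $C^{1/2}$. There the two values differ by at most $C\sqrt\ve$. Furthermore $0\le H-\sqrt\Delta\le\sqrt\delta\,(V_1+|V_2|)$, and $\int_I(|W_2^n|+|\widetilde W_2^n|)(j,t)\dd t\le C$ by Lemma \ref{L2}. Adding \eqref{chain} to its mirror and integrating against $\eta$, we obtain
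\begin{equation}\label{main}
\iint_{\Omega'}b^n\big(H(W^n)+H(\widetilde W^n)\big)\eta'\dd x\dd t\ge\iint_{\Omega'}(D^n+\widetilde D^n)\eta\dd x\dd t-C(\sqrt\ve+\sqrt\delta).
\end{equation}
We let $n\to\infty$, $\ve\to0$ and $\delta\to0$, in this order. By symmetry it is enough to follow the terms without a tilde.

\emph{Step 2: $n\to\infty$.}
By the first bound of Lemma \ref{L2}, the functions $W^n$, $W^n_t$ and $\partial_t(b^nU^n)_\ve$ are uniformly bounded for fixed $\ve$. By \eqref{U0}, $W_x^n$ is then bounded in $L^1(\Omega')$. Rellich's theorem gives $W^n\to U_\ve$ boundedly and a.e. Also $\Gamma^n$ is bounded in $L^2(\Omega')$, so it converges weakly to $\Gamma=((bU)_\ve-bU_\ve)_t$. By Egorov's theorem, weak convergence in $L^1$ survives multiplication by a bounded, a.e.\ convergent sequence. Thus \eqref{main} holds with $b$, $U_\ve$ and $\nabla H(U_\ve)\cdot(G_\ve+\Gamma)$ in place of $b^n$, $W^n$ and $D^n$.

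\emph{Step 3: $\ve\to0$.}
The same bound of Lemma \ref{L2} shows that the $x$-marginal of $\mu$ has a bounded density. So $\mu=\mu_x({\rm d}t)\dd x$ with finite measures $\mu_x$. For a.e.\ $x$, the absolutely continuous part of $\mu_x$ has density $e(x,\cdot)$, and $b(x,\cdot)\in H^1(0,T)$. We can write
\begin{equation}\label{Gam}
\Gamma(x,t)=\int k_\ve'(t-s)\big(b(x,s)-b(x,t)\big)\,U(x,{\rm d}s)-b_t(x,t)U_\ve(x,t).
\end{equation}
For a.e.\ $(x,t)$, the function $b(x,\cdot)$ is differentiable at $t$, and $U(x,{\rm d}s)-\bar U(x,t)\dd s$ has total variation $o(\ve)$ on $[t-\ve,t+\ve]$. At such a point, since $-\int sk'(s)\dd s=1$,
\[
U_\ve\to\bar U,\qquad\Gamma\to b_t\bar U-b_t\bar U=0 .
\]
To get convergence in $L^1$, set
\[
\omega^\ve=|b_t|+\frac1\ve\int_{t-\ve}^{t+\ve}|b_t(x,s)|\dd s,\qquad A^\ve=1+\frac1\ve\,\mu_x([t-\ve,t+\ve]).
\]
As $\ve\to0$, $\omega^\ve$ converges in $L^2(\Omega')$ and $A^\ve$ is bounded in $L^1(\Omega')$. Therefore $\omega^\ve\sqrt{A^\ve}$ is equi-integrable. Note that $1+U_{3,\ve}\le CA^\ve$. By \eqref{Gam} and the choice of $k$,
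\[
|\Gamma_i|\le\frac{C\omega^\ve}\ve\int\sqrt{k\Big(\frac{t-s}\ve\Big)}\;|U_i|(x,{\rm d}s).
\]
The Cauchy-Schwarz inequality and $R^2\le e$ now give
\begin{equation}\label{Gb}
|\Gamma_1|\le C\omega^\ve,\qquad|\Gamma_2|\le C\omega^\ve\sqrt{A^\ve},\qquad|\Gamma_3|\le C\omega^\ve\sqrt{A^\ve}\sqrt{U_{3,\ve}} .
\end{equation}
With \eqref{dH}, this yields $|\nabla H(U_\ve)\cdot\Gamma|\le C_\delta\,\omega^\ve\sqrt{A^\ve}$. By Vitali's theorem, $\nabla H(U_\ve)\cdot\Gamma\to0$ in $L^1(\Omega')$.

The functions $H(U_\ve)$ and $\partial_1H(U_\ve)$ converge a.e.\ and are bounded in $L^2$, so they converge weakly in $L^2$. The functions $\partial_2H(U_\ve)$ and $\partial_3H(U_\ve)$ converge boundedly and a.e. Finally $G_\ve\to G$ in $L^1$, and the first component converges in $L^2$. Hence \eqref{main} holds with $b$, $\bar U$ and $\nabla H(\bar U)\cdot G$ in place of $b^n$, $W^n$ and $D^n$, and without the term $\sqrt\ve$.

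\emph{Step 4: $\delta\to0$.}
By \eqref{cancel} and $H(\bar U)\ge\sqrt{\delta c}\,|R|$,
\[
|\nabla H(\bar U)\cdot G|=\frac{\delta\,|R|\,|2a+ae+\Psi|}{H(\bar U)}\le\sqrt{\frac\delta c}\;|2a+ae+\Psi| ,
\]
which tends to zero in $L^1$. Since $bH(\bar U)\to\rho$ in $L^1$, the lemma follows.
\end{proof}

\section{Existence for the coupled system}\label{S4}

We show that the limit $(u,\theta)$ in \eqref{conv} has all the properties stated in Theorem \ref{thm}. The uniform bounds give $\theta\in C^{1/2}(\overline\Omega)$ and $u,\theta\in L^\infty(0,T;H^1)$. The relations $u^n_t=J^n_x$ and \eqref{BCu} pass to the limit, with $J\in L^2(0,T;H^1)$. This proves \eqref{wu}, \eqref{BCu} and $u_t\in L^2(\Omega)$. The data $u_0,\theta_0$ are attained by uniform convergence.

\subsection{Energy estimate}
The initial energies in \eqref{En} converge to $\cE(0)$. So \eqref{conv} and weak lower semicontinuity give \eqref{EI} for every $t$. The pair $(R,S)$ is weakly continuous in $t$ and takes the prescribed value at $t=0$. Thus $\liminf_{t\to0}\cE(t)\ge\cE(0)$, and hence $\cE(t)\to\cE(0)$. Since $u$ and $\theta$ are continuous, the $L^2$ norm of $(R,S)(t)$ converges as well. Therefore $\theta_t(t)\to\theta_1$ in $L^2$ as $t\to0$.

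Next multiply \eqref{En} by a nonnegative continuous function of $t$, integrate, and let $n\to\infty$. Dropping the dissipation and the singular parts of $\mu,\tilde\mu$, we find
\[
\frac14\int_0^\pi c\,(\rho^2+\sigma^2)\dd x\le\cE(0)-\cE(t)\qquad\text{for a.e. }t .
\]
So, outside a null set of times, $\int_0^\pi(\rho+\sigma)\dd x$ tends to zero as $t\to0$. By Lemma \ref{L5}, it is also nonincreasing. We conclude that
\begin{equation}\label{zero}
\rho=\sigma=0\quad\text{a.e. in }\Omega .
\end{equation}

\subsection{The wave equation and its boundary conditions}
We have $cc'\theta_x^2=a(R-S)^2$. By Lemma \ref{L4} and \eqref{zero},
\[
a^n(R^n-S^n)^2\wto a(e-2RS+\tilde e)=a(R-S)^2\quad\text{in }L^1(\Omega).
\]
By Lemma \ref{L2}, $\theta^n_x(j,\cdot)\wto q_j$ in $L^2(0,T)$ for $j=0,\pi$. At a Robin end $q_j=\kappa_j\theta(j,\cdot)$, and at a Dirichlet end $\theta(j,\cdot)=0$. Every term in the weak form of the wave equation in \eqref{app} now converges. We obtain \eqref{wth}, with $q_j$ in place of $\theta_x(j,\cdot)$.

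It remains to check that $q_j$ is the trace of $\theta_x$. We use the notation of Lemma \ref{L5}. The limit of the second equation in \eqref{U1} shows that $U_2=\sqrt c\,R$ satisfies
\[
(U_{2,\ve})_x-(bU_{2,\ve})_t=G_{2,\ve}+\Gamma_2 .
\]
The right side converges in $L^1(\Omega')$ as $\ve\to0$, by \eqref{Gb} and Vitali's theorem. For $z=U_{2,\ve}-U_{2,\ve'}$ we have $|z|_x=(b|z|)_t+(z_x-(bz)_t)\sgn z$. Hence $x\mapsto\int\eta|z|\dd t$ tends to zero in $W^{1,1}(0,\pi)$, and so uniformly, as $\ve,\ve'\to0$. Thus $x\mapsto R(x,\cdot)$ has a representative which is continuous from $[0,\pi]$ to $L^1_{\rm loc}(0,T)$. The same holds for $S$, and therefore for $\theta_x$. As $\theta_x(x,\cdot)$ is bounded in $L^2(0,T)$, it is continuous in $x\in[0,\pi]$ weakly in $L^2(0,T)$, and strongly in $L^p(0,T)$ for $p<2$.

Finally, take $\varphi=\chi(|x-j|/h)\zeta(t)$ in the weak form just obtained, where $\chi\in C_c^\infty(-1,1)$, $\chi(0)=1$ and $\zeta\in C_c^\infty(0,T)$. Letting $h\to0$ gives $\theta_x(j,\cdot)=q_j$. This proves \eqref{wth} and \eqref{BCth}, and completes the proof of Theorem \ref{thm}. \qed

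\end{document}
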